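\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Imm}{\operatorname{Im}}

\begin{document}
\title[Counting real J-holomorphic spheres]
{Counting real J-holomorphic spheres in dimension eight and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

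\begin{abstract}
First, we extend the invariant signed count of real $J$-holomorphic spheres, due to Welschinger, Cho and Solomon in dimension four and six, to every dimension $2n$, when the Maslov indices are divisible by $n-1$ in a suitable sense. The spheres pass through any real configuration of points and meet one conjugate pair of surfaces. Then, in dimension eight, we obtain invariants without divisibility when at most one point is real. This includes $\CP^4$ in odd degree. No correction terms are used, so the counts are lower bounds. We also determine, in odd degree at least seven, which projective spaces admit such a count. Finally, we compute the invariants of the Fermat cubic in every dimension $2n\geq 8$. They grow faster than exponentially.
\end{abstract}
\maketitle

\section{Introduction}
Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n\geq 6$, and let $L\neq\emptyset$ be the fixed locus of an anti-symplectic involution $\tau$. Almost complex structures $J$ are compatible with $\omega$ and make $\tau$ anti-holomorphic. We make two standing assumptions. First, $M$ is strongly semi-positive: a spherical class with $\omega>0$ and $c_1\geq 2-n$ has $c_1\geq1$. Second, we are given a real line bundle $\lambda$ on $L$, and an orientation and a spin structure on
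$$V=(TL\oplus\RR)\otimes\lambda .$$
If $L$ is spin we may take $\lambda$ trivial, and for $\RP^n$ we take the tautological bundle. For $n=4$ the second assumption says that $\lambda=\det TL$ and $w_2(L)=0$.

For an equivariant map $u:(\CP^1,conj)\to(M,\tau)$, let $\mu(u)=c_1(u)$, which is the Maslov index of either half of $u$. Let $e(u)\in\{0,1\}$ be the value of $w_1(\lambda)$ on $u(\RP^1)$. We call $L$ \emph{divisible} if one of the following holds.
\begin{enumerate}
\item[(D1)] $\mu(u)\equiv(n-1)e(u)\pmod{2(n-1)}$ for all $u$.
\item[(D2)] $n\equiv3\pmod 4$, $\lambda$ is trivial, and $n-1$ divides $\mu(u)$ for all $u$.
\end{enumerate}
For $n=3$, every orientable $L$ satisfies (D2).

A \emph{configuration} $\bx$ consists of $r$ points $x_1,\dots,x_r$ in a fixed component of $L$, of $c$ points $Q_1,\dots,Q_c$ of $M\setminus L$, and of $s$ closed oriented surfaces $Q_{c+1},\dots,Q_{c+s}\subset M\setminus L$ with fixed classes in $H_2(M)$. The $x_i$, $Q_j$ and $\tau(Q_j)$ are pairwise disjoint. Put $k=r+2c$. We count the real $J$-holomorphic spheres $u:(\CP^1,conj)\to(M,\tau)$ of a class $\alpha$ with marked points on these constraints, where
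\begin{equation}\label{eq:dim}
c_1(\alpha)+n-3=(n-1)k+(2n-4)s .
\end{equation}
We call $(J,\bx)$ \emph{regular} if every real stable map solving this problem, and having a real point, is simple, has smooth domain and is cut out transversally.

\medskip
{\bf Theorem.} {\it Assume \eqref{eq:dim}. If $r=0$, assume that $\alpha$ is not of the form $A-\tau_*A$. Suppose that one of the following holds.
\begin{enumerate}
\item[(I)] $L$ is divisible, and $s=0$ if $n=3$, while $s=1$ if $n\geq4$. The numbers $r$ and $c$ are arbitrary.
\item[(II)] $n=4$ and $b_3(L)=0$. Either $r=0$, or $r=1$ and $L$ is orientable. The numbers $c$ and $s$ are arbitrary.
\end{enumerate}
Then generic pairs $(J,\bx)$ are regular, and the signed count $W$ of real spheres defined in Section \ref{sec:or} is the same for all regular pairs. In particular, for generic $(J,\bx)$ there are at least $|W|$ such spheres.}
\medskip

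The case $n=3$ of (I) contains the six dimensional theorem of Cho \cite{Cho}. In the other dimension he treats, $n=2$, divisibility by $n-1$ is no condition at all. For $n=2,3$ the invariants were discovered by Welschinger \cite{W1,W2,W3}. Solomon \cite{So} also constructed them from discs, under weaker hypotheses than Cho. The paper \cite{W3} defines signs in all dimensions, but in its final form proves invariance only for $n=3$. Our theorem is new for $n\geq4$.

Two kinds of results were known for $n\geq4$. Georgieva \cite{Ge}, Farajzadeh Tehrani \cite{FT} and Georgieva--Zinger \cite{GZ} count real curves without real point constraints. Their orientability conditions exclude $\CP^4$ and the Fermat cubics. Solomon and Tukachinsky \cite{ST} allow real points in all dimensions, for orientable $L$ with suitable cohomology. Their invariants include configurations of several discs linked by bounding chains, so they do not by themselves bound the number of curves of class $\alpha$. For $n=4$ and $L$ orientable, our condition $b_3(L)=0$ is the one in \cite[Theorem 3]{ST}. What (II) adds there is that the uncorrected count is already invariant. We do not compare $W$ with their numbers.

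Two further results show that the invariants are non-trivial and that some hypothesis is needed.
\begin{itemize}
\item On the Fermat cubic of any complex dimension $n\geq4$, consider curves of degree $d=2c+r+1$ through $r\leq1$ real points and $c$ conjugate pairs of points, and meeting a conjugate pair of lines. Then
$$|W|=2^{\,c+2r}\,d^{\,c-1}$$
(Theorem \ref{thm:cubic}).
\item For curves of odd degree $d\geq7$ through points of $\CP^n$, some orientation of the moduli spaces gives an invariant count if and only if $n\leq3$, or $r=0$ and $n$ is odd, or $r=0$ and $n=4$ (Section \ref{sec:proj}). For these spaces this settles the possibility, raised in the introduction of \cite{Cho}, that other combinatorial signs work in general.
\end{itemize}
For the cubics $W$ vanishes when $r\geq2$. We know no example of (I) with $n\geq4$, $r\geq2$ and $W\neq0$.

Our starting point is the method of \cite{Cho} and \cite{So}: conjugate one component of a reducible curve, and use a dimension inequality to restrict the components which occur. Under (I) the inequality leaves one possibility, and it cancels. Under (II) there are reducible curves which do not cancel. We show that their total contribution is the intersection number of a loop with a hypersurface of $L$ swept out by real curves. This hypersurface has a boundary, but an induction on the Maslov index shows that the boundary does not contribute.

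Sections \ref{sec:or} and \ref{sec:red} contain the signs, and Sections \ref{sec:I} and \ref{sec:II} prove the theorem. The dimension counts, which use nothing from the other sections but notation, are collected in Section \ref{sec:mod}. In the last section we compare our signs with Welschinger's and carry out the computation for cubics.

\section{Orientation of the moduli spaces and conjugation}\label{sec:or}
\subsection{Types}
A \emph{type} $S$ is a homology class together with a subset of the constraints. We write $\mu,r,c,s,k$ for its Chern number and its numbers of constraints, with primes for types $S'$ and $S''$. Its \emph{index} is
$$a(S)=\mu+n-3-(n-1)k-(2n-4)s .$$
Since $w_1(L)=(n+1)w_1(\lambda)$, we have $\mu\equiv(n+1)e\pmod2$. Hence
\begin{equation}\label{eq:par}
a(S)\equiv(n+1)(e+r+1)\pmod 2 .
\end{equation}
Under (I), under (II), and for $\CP^n$, the number $e$ is determined by $\mu$.

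Let $\CM(S)$ be the space of simple real spheres $u$ of the given class, with points $z_i\in\RP^1$ and $w_j\in\CC\setminus\RR$ such that $u(z_i)=x_i$ and $u(w_j)\in Q_j$, modulo $PGL_2(\RR)$. Dividing only by $PSL_2(\RR)$ gives the double cover on which the real circle is oriented. This is the space of discs. Let $\CZ(S)$ be the space of such spheres with one more point $y\in\RP^1$, which is unconstrained. The virtual tangent space of $\CM(S)$ is
\begin{equation}\label{eq:T}
\CT=\ind D_u+\RR^r+\CC^{c+s}-\mathfrak{sl}_2(\RR)-\bigoplus_iT_{x_i}L-\bigoplus_jNQ_j ,
\end{equation}
where $D_u$ is the linearized operator on real sections of $u^*TM$.

\subsection{The orientation}
The following is a concrete form of the constructions in \cite{FOOO} and \cite{So}. Write the real sections of $\CO(m)$ as real polynomials in $z$ of degree at most $m$. We orient the real fiber at $z\in\RR$ by the constant $1$, and the index by $1\wedge z\wedge\dots\wedge z^m$. For negative $m$ the index is oriented inductively by
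\begin{equation}\label{eq:seq}
0\to\CO(m-1)\xrightarrow{\;z\;}\CO(m)\to\CO(m)|_0\to0 .
\end{equation}
If $m\equiv e\pmod 2$, a power of $1+z^2$ identifies the real parts $\CO(m)^\RR$ and $\CO(e)^\RR$ over $\RP^1$.

For each type fix integers $e_0,\dots,e_n\equiv e\pmod2$ with sum $\mu$. Given $u$, choose an isomorphism $\iota:u^*\lambda\to\CO(e)^\RR$. The spin structure trivializes $V$ along $u|_{\RP^1}$, uniquely up to homotopy. Together they identify $u^*TL\oplus\RR$ with $\bigoplus\CO(e_i)^\RR$. This extends to an isomorphism of real bundles
$$\Phi:u^*TM\oplus\CC\longrightarrow\CO(e_0)\oplus\dots\oplus\CO(e_n),$$
because the Maslov indices agree. The extension is unique up to homotopy, because $\pi_2(GL_{n+1}(\CC))=0$.

Real Cauchy--Riemann operators on a bundle form an affine space, so $\Phi$ orients $\ind D_u$. When $z_i\neq\infty$ it also orients $T_{x_i}L$. The other terms of \eqref{eq:T} have fixed orientations. We define $\fo$ to be the resulting orientation of $\CT$ multiplied by
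$$\Delta=\Big(\prod_{i<j}\sgn(z_j-z_i)\prod_{j\leq c}\sgn\Imm w_j\Big)^{n+1}\Big(\prod_{j>c}\sgn\Imm w_j\Big)^{n}.$$
For even $n$, the first product is the cyclic ordering factor of Cho's $B$-count. On $\CZ(S)$ we use $\fo\wedge dy$, and call it $\fo$ again. The models for two choices of $(e_i)$ are related by an isomorphism independent of $u$, so this choice changes $\fo$ only by an overall sign.

\begin{lemma}
If $a(S)$ is even, then $\fo$ is a well-defined continuous orientation on the space of discs.
\end{lemma}
\begin{proof}
Replacing $\iota$ by $-\iota$ replaces $\Phi$ by $-\Phi$. This acts on the index by $(-1)^{\mu+n+1}$ and on each $T_{x_i}L$ by $(-1)^{n+1}$. When $z_i$ passes through $\infty$, the orientation of $T_{x_i}L$ changes by $(-1)^\mu$, and $\Delta$ changes by $(-1)^{(n+1)(r-1)}$. By \eqref{eq:par}, the total change is $(-1)^{a(S)}$ in both cases. So $\fo$ is continuous on parametrized spheres, and it is then invariant under the connected group $PSL_2(\RR)$.
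\end{proof}

\begin{remark}\label{rem:sym}
Exchanging the labels of two real points preserves $\fo$. So does replacing $(w_j,Q_j)$ by $(\overline{w}_j,\tau Q_j)$ for $j\leq c$. In each case the domain contributes $-1$, the constraints $(-1)^n$, and $\Delta$ contributes $(-1)^{n+1}$.
\end{remark}

\subsection{Conjugation}
Define
\begin{equation}\label{eq:nu}
\nu(S)=\sum_{i=0}^n\frac{e_i(e_i+1)}2+r+(n+1)\Big(er+\binom k2\Big)+ns\pmod 2 .
\end{equation}
The first sum is congruent to $(\mu+(n+1)e)/2$, so it can be computed with any choice of $(e_i)$. Note that $\binom k2\equiv\binom r2+c$.

\begin{lemma}\label{lem:conj}
Let $a(S)$ be even. Reversing the orientation of the real circle multiplies $\fo$ by $(-1)^{\nu(S)}$ over $\CM(S)$, and by $(-1)^{\nu(S)+1}$ over $\CZ(S)$.
\end{lemma}
\begin{proof}
Reparametrize by $z\mapsto-z$. This acts on the index of $\CO(m)$ by $(-1)^{m(m+1)/2}$, as one sees on monomials or from \eqref{eq:seq}. It reverses each $dz_i$ and $dy$. It preserves the orientations of the fibers, of $\CC^{c+s}$ and of $\mathfrak{sl}_2(\RR)$. It multiplies $\Delta$ by $(-1)^{(n+1)\binom k2+ns}$. The remaining term $(n+1)er$ of \eqref{eq:nu} is even by \eqref{eq:par}.
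\end{proof}

We will see that $\nu=0$ for the types counted in the theorem. Then $\fo$ gives a sign to each point of $\CM(S)$, and $W$ is the sum of these signs. The corresponding count of discs is $2W$.

\section{Reducible curves and their signs}\label{sec:red}
The number $W$ is locally constant near a regular pair, so it suffices to compare two generic pairs. We join them by a generic path over $I=[0,1]$, as in Section \ref{sec:mod}. From now on $\CM(S)$ and $\CZ(S)$ denote the spaces over the whole path. They are manifolds of dimensions $a(S)+1$ and $a(S)+2$, and evaluation at $y$ maps $\CZ(S)$ to $I\times L$.

A \emph{wall} of type $S$ consists of two distinct simple real spheres $C'$ and $C''$, joined at unmarked real points, whose types $S'$ and $S''$ split the class and the constraints of $S$. We call $C''$ the bubble. Their indices satisfy
\begin{equation}\label{eq:split}
a'+a''=a(S)+n-3,\qquad a',a''\geq-1 .
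\end{equation}
Choose coordinates $z$ on $C'$ and $\zeta$ on $C''$ with the node at $z=0$, $\zeta=\infty$. The nearby smooth domains are given by $z=\rho\zeta$, with $\rho$ small and real. Changing the sign of $\rho$ amounts to conjugating the bubble disc. By gluing, $\rho$ is a coordinate transverse to the walls.

For the type counted in the theorem, Lemma \ref{lem:defect} shows that $\CM(S)$ together with finitely many walls is a compact $1$-manifold, with boundary over $\partial I$. If $\fo$ extends across a wall, the count does not change there. Otherwise the two adjacent ends have the same sign, and the wall contributes $\pm2$ to the change.

\begin{prop}\label{prop:wall}
Let $a(S)$ be even, and orient the real circles near a wall by $z$. Then $\sgn(\rho)^{\nu(S'')}\fo$ extends continuously across the wall. The same holds on $\CZ(S)$, with $\nu(S'')+1$ in place of $\nu(S'')$ when $y$ lies on the bubble.
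\end{prop}
\begin{proof}
We compare each factor of $\fo$ with one which is continuous at $\rho=0$.

\emph{The domain.} Add two auxiliary non-real marked points. They contribute a complex summand. Fix them at $z=i$ and $\zeta=i$. At $(i,\rho i)\in\CC^2$, the vector fields $1,z,z^2$ and $\partial_\rho$ take the values
$$(1,1),\quad(i,\rho i),\quad(-1,-\rho^2),\quad(0,i).$$
These form a basis for all $|\rho|<1$, so this gauge fixing introduces no sign. Continuous coordinates on the space of domains are $\rho$, the $z$-coordinates of the points on $C'$, and the $\zeta$-coordinates of the points on $C''$. Since $dz=\rho\,d\zeta$, each real point of the bubble, including $y$, contributes $\sgn(\rho)$.

\emph{The index.} Let $\CO(m',m'')$ be the line bundle on the family of domains which equals $\CO(m'+m'')$ for $\rho\neq0$, and in which a polynomial $f$ is represented by $f/z^{m''}$ on $C'$ and by $f/\rho^{m''}$ on $C''$. At $\rho=0$ it has bidegree $(m',m'')$. Choose $\Phi$ on the two components so that the choices agree at the node. Extend it to an isomorphism with $\bigoplus\CO(e_i',e_i'')$ over nearby curves. For either sign of $\rho$, the resulting loop of frames of $V$ is a concatenation of two loops which lift to the spin bundle. So this $\Phi$ may be used to compute $\fo$.

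If $m',m''\geq0$, a basis of sections of $\CO(m',m'')$ which is continuous at $\rho=0$ is
\begin{equation}\label{eq:basis}
\rho^{m''-j}z^j\quad(0\leq j<m''),\qquad z^j\quad(m''\leq j\leq m'+m'').
\end{equation}
It differs from the monomial orientation by $\sgn(\rho)^{m''(m''+1)/2}$. This formula holds for all integers by induction. Indeed, passing from $m''-1$ to $m''$ adds the fiber at $\zeta=0$, with continuous generator $\rho^{m''}$. Passing from $m'-1$ to $m'$ adds the fiber at $z=\infty$, with generator $z^{m'+m''}$.

\emph{The constraints.} At a real point of the bubble, the continuous generator of the fiber of $\CO(e_i',e_i'')$ is $\rho^{e_i''}$. So each of the $r''$ spaces $T_{x_i}L$ contributes $\sgn(\rho)^{(n+1)e''}$.

\emph{The factor $\Delta$.} Changing the sign of $\rho$ reverses the order of the real points of the bubble, and moves its non-real points to the other half-plane. This contributes the exponent $(n+1)\binom{k''}2+ns''$.

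The four exponents add up to \eqref{eq:nu}.
\end{proof}

\begin{lemma}\label{lem:prod}
Suppose $r''=e''=0$. An orientation of the real circle of the bubble determines a relative orientation of $\CZ(S'')\to I\times L$, which is continuous as the free point moves around the circle. View the walls as points of $\CZ(S')\times_{I\times L}\CZ(S'')$. For $\rho>0$, the orientation $\fo$ is the product of $\fo$ on $\CZ(S')$, this relative orientation and $d\rho$, up to a sign depending only on the types. An additional free point $y$ on the bubble adds the factor $dy$ to both sides.
\end{lemma}
\begin{proof}
Put the node at $\zeta=\infty$. The relative tangent space is given by \eqref{eq:T}, with sections vanishing at $\infty$, and with the affine group in place of $PSL_2(\RR)$. Orient it as before, using the monomials $\zeta^j$ for $j<e_i''$ and the factor $\Delta$ of the bubble. The index of the sections vanishing at $\infty$ is $\mu''$, which is even, so $\iota$ does not matter. The orientation is continuous in the parametrization, and the positive affine group is connected. This proves the first statement.

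For $\rho>0$, the basis \eqref{eq:basis} is the union of the bases used for the two components. The fiber orientations at the real points of $C'$ agree because each $e_i''$ is even. Also $\Delta=\Delta'\Delta''$ because $r''=0$. With the gauge fixing above, the two orientations thus differ by a fixed reordering of the factors.
\end{proof}

\section{Invariance of the count in every dimension}\label{sec:I}
\begin{lemma}\label{lem:div}
Let $L$ be divisible. If a type has $s\in\{0,1\}$ and $\mu=(n-1)(k+s)$, then $\nu=0$.
\end{lemma}
\begin{proof}
Put $m=k+s$, and recall that $r\equiv k\pmod 2$. Under (D2) we have $e=0$, and both $n$ and $(n-1)/2$ are odd. So $\nu\equiv m+k+s\equiv0$.

Under (D1) we have $e\equiv m$. Take $e_0=-m$ and $e_1=\dots=e_n=m$. The first sum in \eqref{eq:nu} is $(n+1)\binom{m+1}2-m$, and hence
$$\nu\equiv(n+1)\Big[\binom{m+1}2+mk+\binom k2+s\Big].$$
The bracket equals $2k^2$ for $s=0$, and $2(k^2+k+1)$ for $s=1$.
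\end{proof}

\begin{proof}[Proof of the theorem in case (I)]
By \eqref{eq:dim}, the counted type has $\mu=(n-1)(k+s)$. So $W$ is defined, by Lemmas \ref{lem:div} and \ref{lem:conj}.

At a wall, take as the bubble a component which carries no surface constraint. By \eqref{eq:split} we have $-1\leq a''\leq n-2$, and by divisibility $a''\equiv n-3\pmod{n-1}$. Thus $a''=n-3$, that is, $\mu''=(n-1)k''$. By Lemma \ref{lem:div} and Proposition \ref{prop:wall}, $\fo$ extends across every wall. We obtain a compact oriented cobordism between the two counts.
\end{proof}

\section{The case of dimension eight}\label{sec:II}
Assume (II). Then $a=\mu+1-3r-6c-4s$ and $e\equiv\mu\pmod 2$. A type has $(e,r)=(0,0)$ if its index is odd, and $(e,r)=(0,1)$ or $(1,0)$ if its index is even. In these three cases \eqref{eq:nu} equals $\mu/2+c$, $\mu/2+1+c$ and $(\mu+5)/2+c$ respectively. In each of them $\nu\equiv\lfloor a/2\rfloor$:
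\begin{center}
\begin{tabular}{||c||c|c|c|c|c||}
\hline
$a$ & $-1$ & $0$ & $1$ & $2$ & $3$\\ \hline
$\nu$ & $1$ & $0$ & $0$ & $1$ & $1$\\ \hline
\end{tabular}
\end{center}
In particular $W$ is defined. At a wall of a type of even index, exactly one component has odd index. We take it as the bubble, so that Lemma \ref{lem:prod} applies.

Let $\widetilde L$ be the orientation double cover of $L$, and $\sigma$ its deck transformation. If $a(S)=2$, then $\CZ(S)$ is an oriented $4$-manifold by Lemma \ref{lem:conj}. Its pull-back $\widetilde\CZ(S)$ maps to the oriented $5$-manifold $I\times\widetilde L$.

We call an oriented loop $\gamma$ in $I\times\widetilde L$ \emph{admissible} for $S$ if it is transverse to $\widetilde\CZ(S)$, and if every real stable map of type $S$ with a real point on the projection of $\gamma$ belongs to $\CM(S)$. The intersection number $\langle S,\gamma\rangle$ of $\widetilde\CZ(S)$ and $\gamma$ is then defined. Since $\sigma$ reverses the orientation of $\widetilde L$ and preserves that of $\widetilde\CZ(S)$,
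\begin{equation}\label{eq:anti}
\langle S,\sigma\gamma\rangle=-\langle S,\gamma\rangle .
\end{equation}

Consider a bubble $b$ which is isolated and transversally cut out, possibly after a condition is imposed on a further real point $y$. Orient its real circle. By Lemma \ref{lem:prod}, $TL$ is then oriented along the circle, which therefore lifts to a loop $\gamma_b$ in $I\times\widetilde L$. If $a(S')=2$ and $\gamma_b$ is admissible for $S'$, the same lemma gives
\begin{equation}\label{eq:sum}
\sum_{\text{walls with bubble }b}(\text{sign of the end }\rho>0)=\pm\langle S',\gamma_b\rangle .
\end{equation}

\begin{prop}\label{prop:van}
Let $a(S)=2$ and let $U\subset(0,1)$ be an open interval. Suppose that over $U$ there is no simple real sphere of index $-1$ whose area is less than that of $S$ and whose constraints are among those of $S$. Then $\langle S,\gamma\rangle=0$ for every admissible loop $\gamma$ in $U\times\widetilde L$.
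\end{prop}
\begin{proof}
We use induction on $\mu$. If $\mu\leq0$, then $\CZ(S)$ is empty by Lemma \ref{lem:trans}.

The $(-1)$-eigenspace of $\sigma$ on $H_1(\widetilde L;\QQ)$ is isomorphic to $H^3(L;\QQ)=0$, by Poincar\'e duality. So for some $m>0$ there is a compact oriented surface $\Sigma\to U\times\widetilde L$ with boundary $m(\gamma-\sigma\gamma)$. Choose it generic relative to its boundary. Its interior is then transverse to the spaces $\CZ$ and to the spaces of walls with a free point, and it misses any given countable family of manifolds of dimension at most $2$. In particular it misses the nodes of the walls of type $S$. By Lemma \ref{lem:defect} it also misses all cycles of type $S$ with defect at least $2$.

The fiber product $P$ of $\widetilde\CZ(S)$ and $\Sigma$ is thus an oriented $1$-manifold, compactified by finitely many walls which lie over the interior of $\Sigma$. By \eqref{eq:anti}, its boundary over $\partial\Sigma$ counts $\pm2m\langle S,\gamma\rangle$. It remains to show that the walls contribute zero.

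We have $a'+a''=3$, and $a''=-1$ is excluded by hypothesis. This leaves four cases.
\begin{enumerate}
\item $(a',a'')=(0,3)$ and $y\in C'$. This does not occur, since $\dim\CZ(S')=2$.
\item $(a',a'')=(0,3)$ and $y\in C''$. Here $\nu(S'')+1$ is even, so $\fo$ extends.
\item $(a',a'')=(2,1)$ and $y\in C'$. Here $\nu(S'')$ is even, so $\fo$ extends.
\item $(a',a'')=(2,1)$ and $y\in C''$. Here $\fo$ does not extend.
\end{enumerate}
In case (4), $\CZ(S'')$ has dimension $3$ and meets $\Sigma$ in isolated points. Group the walls according to this point $b$.

We claim that $\gamma_b$ is admissible for $S'$. If a cycle $K$ of type $S'$ meets it, then $K+C''$ is a cycle of type $S$ which meets the interior of $\Sigma$. It has defect at most $1$, so it is a wall by Lemma \ref{lem:defect}, and $K$ is a simple real sphere. The walls of $P$ and the point $b$ are cut out transversally, so $\gamma_b$ is transverse to $\widetilde\CZ(S')$. This proves the claim.

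Now $\mu'<\mu$, and $S'$ inherits the hypothesis on $U$. By \eqref{eq:sum} and induction, the walls with bubble $b$ contribute $\pm2\langle S',\gamma_b\rangle=0$.
\end{proof}

\begin{proof}[Proof of the theorem in case (II)]
By \eqref{eq:split}, a wall has $(a',a'')=(0,1)$ or $(2,-1)$. In the first case $\fo$ extends.

Consider all simple real spheres of index $-1$ and area less than $\omega(\alpha)$ over the path. By Lemma \ref{lem:defect} and Gromov compactness, there are finitely many. Each carries a constraint, since $\mu\geq1$. By Lemma \ref{lem:trans}, none of them meets a further constraint, and no two occur at the same time.

Let $b$ be one of them, and $S'$ the complementary type. A small interval $U$ around the time of $b$ satisfies the hypothesis of Proposition \ref{prop:van} for $S'$. The loop $\gamma_b$ is admissible for $S'$ by the argument just given, since all cycles of the counted type have defect at most $1$. So the walls with bubble $b$ change the count by $\pm2\langle S',\gamma_b\rangle=0$.
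\end{proof}

For $\RP^4$ we have $w_2=0$ and $b_3=0$. We obtain invariant counts of real rational curves of degree $d$ in $\CP^4$ meeting $c$ conjugate pairs of points and $s$ conjugate pairs of lines, whenever $5d+1=6c+4s$. This equation has solutions for every odd $d$. For example, $|W|=1$ for $(d,c,s)=(3,2,1)$: the four points span a hyperplane, the two lines give two more points in it, and one twisted cubic passes through the six points.

\section{The case of projective spaces}\label{sec:proj}
Let $M=\CP^n$ with $n\geq4$, let $s=0$, and let the degree $d>1$ satisfy \eqref{eq:dim}. A \emph{sign rule} is a continuous orientation of $\CT$ over the space of all triples $(J,\bx,C)$, where $C$ is a simple marked real sphere of degree $d$ through $\bx$. On the space of discs it equals $\epsilon\,\fo$, for a locally constant function $\epsilon=\pm1$. For instance, $\epsilon$ may depend on the cyclic order of the real points.

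\begin{theorem}\label{thm:no}
No sign rule gives a count independent of the generic pair $(J,\bx)$ in the following cases: $n\geq5$ and $r\geq1$; $n\geq6$ is even and $r=0$; $n=4$, $r\geq1$ and $d\geq7$.
\end{theorem}

For a type $S''$ of degree $d''$ we may take all $e_i=d''$. Then
\begin{equation}\label{eq:nuP}
\nu(S'')\equiv(n+1)\Big[\binom{d''+1}2+d''r''+\binom{k''}2\Big]+r'' .
\end{equation}
If $n$ and $d$ are odd and $r=0$, this vanishes for every type, and we recover the invariants of \cite{Ge,FT}. Together with (II) and the known cases $n\leq3$, this gives the classification stated in the introduction.

Let $J_0$ be the standard complex structure.

\begin{lemma}\label{lem:forced}
Suppose that $\epsilon\,\fo$ gives an invariant count. Consider a $J_0$-holomorphic wall with $0\leq a',a''\leq n-3$, whose components are embedded and meet only at the node $q$, with distinct tangents. Then $\epsilon\,\fo$ extends across it.
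\end{lemma}
\begin{proof}
Without its constraints the nodal curve is regular. By gluing, the conclusion is therefore unaffected by small changes of $J$, $\bx$ and the wall.

Let $D$ be the linearization of the equations of the wall. It acts on pairs $(\xi',\xi'')$ of real normal fields which vanish at the marked points and agree in $T_qL/(T_q\RR C'+T_q\RR C'')$. Its index is $-1$. Its restrictions $D'$ to $\xi''=0$ and $D''$ to $\xi'=0$, viewed as operators on one component, have indices $a'-(n-2)$ and $a''-(n-2)$. These are not positive.

Vary $J$ without changing it along the curve. To first order this realizes any equivariant zeroth order perturbation of the normal operator supported near a generic pair of conjugate points \cite[Lemma 6.1]{We}. Choose such a $J$ near $J_0$ at which the kernels of $D$, $D'$ and $D''$ have locally minimal dimension. For each of the three operators, every such perturbation then induces the zero map from kernel to cokernel. By unique continuation, on each component either all kernel elements or all cokernel elements vanish.

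It follows that $D'$ and $D''$ are injective. A non-zero element of $\ker D$ would then be non-zero on both components. This would force the cokernel of $D$ to vanish, contradicting its index. So $D$ is injective. Hence some short path of parameters meets this wall transversally, and we may perturb the path to be generic.

There is no other wall at the same time, by Lemma \ref{lem:trans}. Indeed, the components of a wall meet only once, and neither meets a constraint of the other. Two walls without a common component have expected dimension $-1$. If they share exactly one component, say $C'$, then the other two components both have type $S''$, and the expected dimension is $a''-(n-2)<0$. So if $\epsilon\,\fo$ did not extend, the count would change by $\pm2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
Real $J_0$-holomorphic maps are given by $n+1$ real polynomials. Base points, multiple covers, and collisions among the images of the marked points and their conjugates all have codimension at least $2$. Hence on $J_0$-holomorphic discs, $\epsilon$ depends only on the cyclic order of the $z_i$ and on the half-planes containing the $w_j$.

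Take as the bubble a line through two of the real points, or through a conjugate pair. Then $a''=0$, and $\nu(S'')=0$ by \eqref{eq:nuP}. By Lemma \ref{lem:forced}, $\epsilon$ is unchanged when two adjacent $z_i$ are transposed, or when one $w_j$ changes half-plane. So $\epsilon$ is constant on $J_0$-holomorphic discs.

If $n\geq5$ and $r\geq1$, take as the bubble a conic through three of the points, so that $r''$ is odd. Then $a''=2\leq n-3$ and $\nu(S'')=1$. If $n\geq6$ is even and $r=0$, then $d\geq n$, and we take $d''=n-2$ and $k''=n$. Then $a''=n-5$ and $\nu(S'')\equiv(n-1)^2\equiv1$. In both cases Proposition \ref{prop:wall} contradicts Lemma \ref{lem:forced}.

Now let $n=4$, $r\geq1$ and $d\geq7$, so that $k\geq12$. Let $S''$ have degree $5$ and eight points other than $x_1$. Then $(a',a'')=(-1,2)$. Choose embedded $J_0$-curves $C'$ and $C''$ of these types which meet only at $x_1$, with distinct tangents. The corresponding stable map has a ghost component carrying $x_1$, and two gluing parameters $\rho_1,\rho_2$. The walls $\rho_1=0$ have bubble type $S''$, and the walls $\rho_2=0$ have bubble type $S''\cup\{x_1\}$. Both have $\nu=1$ by \eqref{eq:nuP}. So $\sgn(\rho_1\rho_2)\,\epsilon\,\fo$ is continuous near this curve.

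Perturb $J$ as in Lemma \ref{lem:forced}. We may then assume that the operator of $C'$, of index $-1$, is injective. We may also assume that the operator of $C''$ with the condition $\xi''(x_1)\in T\RR C'$, of index $0$, is injective. Choose a two parameter family of pairs $(J,\bx)$ in which $C'$ persists along a curve $\Gamma'$, and $C''$ persists, still passing through $x_1$, along a curve $\Gamma''$ transverse to $\Gamma'$. Make the family generic, and let $o$ be the crossing point. The walls $\rho_1=0$ form an arc which maps homeomorphically to $\Gamma'$, and $\rho_2$ changes sign over $o$. So this arc contributes $2$ to the jump of the count across one half of $\Gamma'$, and $-2$ across the other half.

Let $K$ be any other cycle of positive defect over $o$. Apply the count of Section \ref{sec:mod} to $K$ together with $C'$ and $C''$. Each of these two curves which is not a component of $K$ costs one of the two parameters. Hence $K$ is a wall containing exactly one of them, say $C'$. It carries the constraints $S'$ on $C'$, since any further incidence would cost more. It is cut out transversally together with $C''$, so it moves in an arc which maps diffeomorphically to $\Gamma'$ near $o$. Its contribution to the jump is the same on both halves. Walls containing $C''$ lie over $\Gamma''$ in the same way.

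The jumps across the two halves of $\Gamma'$ therefore differ by $4$, and they cannot both vanish.
\end{proof}

\section{Remarks on the moduli spaces}\label{sec:mod}
We use Gromov compactness, transversality for simple curves and gluing at one or two real nodes, in their standard equivariant forms; see \cite[Chapters 3, 5, 6, 10]{MS} and \cite{W3,So}. Gluing identifies the orientation line of the moduli space with $\det\CT$, which extends continuously over nodal curves \cite{FOOO,GZ}.

Along a path the points move, and each surface is replaced by an oriented cobordism in $I\times M$. Such a cobordism exists because homologous surfaces are oriented bordant. Surfaces occur only for $n\geq4$. In that range generic cobordisms are embedded, and are disjoint from $I\times L$, from the other constraints and from all conjugates.

\begin{lemma}\label{lem:trans}
For a generic path the following holds. Take finitely many distinct simple spheres, real or not, no two of them conjugate. Take special points on them, distinct up to conjugation. Require some of these points to have a common image, or to map to constraints or to $L$. Then the space of solutions is transversally cut out. Moreover, every non-constant sphere over the path has $c_1\geq1$.
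\end{lemma}
\begin{proof}
This is the argument of \cite[\S3.4 and \S6.2]{MS}. Perturb $J$ near non-real injective points and their conjugates. On the universal moduli space, evaluation at the special points is then a submersion to a product of copies of $L$ (for real points) and $M$ (for the others). Now apply the Sard--Smale theorem.

Over a path, simple real spheres have dimension $c_1+n-2$, and simple non-real spheres have dimension $2(c_1+n-3)+1$. So $c_1\geq2-n$, and strong semi-positivity gives $c_1\geq1$.
\end{proof}

A \emph{cycle} of type $S$ is a $\tau$-invariant sum of simple $J_t$-holomorphic spheres with positive multiplicities, in the class of $S$, whose support is connected and meets $L$ and every constraint of $S$. A real stable map with a real point defines a cycle. We say that a cycle has \emph{defect} at least $\delta$ if, for some choice of special points as in the proof below, it lies in a manifold of dimension at most $a(S)+1-\delta$.

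\begin{lemma}\label{lem:defect}
Over a generic path, every cycle has defect at least $0$. A cycle of defect $0$ is a simple real sphere. A cycle of defect $1$ is one of the following:
\begin{enumerate}
\item[(a)] a wall;
\item[(b)] twice a real sphere with $c_1=1$;
\item[(c)] a pair of conjugate spheres, where $S$ has no real point.
\end{enumerate}
The points of $I\times L$ which lie on cycles of defect at least $2$ are covered by countably many manifolds of dimension at most $a(S)$. Cases (b) and (c) do not occur for the types counted in the main theorem or in Theorem \ref{thm:no}, nor for types of even index under (II).
\end{lemma}
\begin{proof}
Order the $\tau$-orbits of distinct components so that each meets the union of the earlier ones. Begin with an orbit through a real constraint, if $S$ has one. Otherwise begin with a real component, if there is one. Failing that, begin with a conjugate pair and mark on it a point which maps to $L$. On each later orbit mark a point $z'$ with the same image as a point $z$ of an earlier orbit. Mark each constraint on the first orbit which meets it. Every condition involves a new special point, so the conditions are independent and Lemma \ref{lem:trans} applies.

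Let $\mu_0$ be the Chern number of the cycle without its multiplicities. Then $\mu_0\leq\mu$, with equality only if all multiplicities are $1$. Besides its Chern number, a real component contributes $n-3$ to the dimension, and a conjugate pair contributes $2n-6$. After allowing for the positions of $z$ and $z'$, an incidence costs $n-2$ if both are real and not otherwise marked. It costs at least $n-1$ in all other cases, and at least $2n-4$ if $z'$ is not real. A real constraint costs $n-1$ at a real point of the domain, and $2n-2$ at a non-real point.

Comparing with $a(S)+1$, we find that the dimension drops by the sum of the following amounts:
\begin{itemize}
\item $\mu-\mu_0$;
\item at least $1$ for each later real component, with equality only if it is attached at unmarked real points;
\item at least $2$ for each later conjugate pair;
\item if the first orbit is a pair, $2$ when it carries the first real constraint, and $1$ when $S$ has no real point;
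\item $n-1$ for each other real constraint met at a non-real point.
\end{itemize}
This gives the list. For a stable map in case (a), we may take $z$ and $z'$ to be the points where the two components are attached. A ghost component would have to carry a marked point there, which raises the defect. So the stable map is itself a wall. Likewise a stable map of defect $0$ has no ghost components.

An additional point mapping to $L$ raises the dimension by $1$ if it is real and new, and does not raise it otherwise. This gives the bound $a(S)$.

Finally, a real sphere without real points has even Chern number. So (b) is impossible if $L$ is divisible or orientable, if $M=\CP^n$, or if $\mu$ is odd. Case (c) requires a class $A-\tau_*A$. This is excluded by hypothesis, or because $\mu$ is odd.
\end{proof}

The same count with no parameter shows that generic pairs are regular, and that distinct points of $\CM(S)$ then have distinct images. In $\CP^4$ all spheres have $c_1\geq5$, so the count applies to two parameter families as well.

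\section{Welschinger signs and cubic hypersurfaces}
Let $M=\{X_0^3+\dots+X_{n+1}^3=0\}\subset\CP^{n+1}$ with $n\geq4$, and let $\lambda=\CO(1)^\RR$. We have $TL\oplus\RR\oplus\lambda^{\otimes3}\cong\lambda^{\oplus(n+2)}$, so $V\oplus\RR$ is trivial. A real sphere of degree $d$ has $\mu=(n-1)d$ and $e\equiv d$. Thus (D1) holds and (I) applies, with $k=d-1$. If $r=0$, then $d$ is odd, so the class is not of the form $A-\tau_*A$.

\begin{theorem}\label{thm:cubic}
Let the surface constraint be homologous to a line, and let $d=2c+r+1$. Then $|W|=2^{\,c+2r}d^{\,c-1}$ if $r\leq1$, and $W=0$ if $r\geq2$.
\end{theorem}

We move all the constraints into the Fermat cubic surface $Y=M\cap\CP^3$, whose real locus is $\RP^2$. Forcing the curves into surfaces is an idea used for $\CP^3$ by Koll\'ar \cite{Ko} and by Brugall\'e--Georgieva \cite{BG}.

Fix a generic real configuration of $d-1$ points of $Y$, of which $r$ are real. An irreducible rational curve of degree $m$ in $Y$ contains at most $m-1$ of them. Those of degree $d$ through all the points are finite in number, immersed and nodal. For a real one $C$, let $h(C)$ be the number of nodes with two real branches, and put
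$$N=\sum_C(-1)^{h(C)} .$$
Finashin and Kharlamov \cite{FK} study this sum with an extra sign depending on $d$ and on $[\RR C]\in H_1(\RR Y;\ZZ/2)$. For $\RR Y=\RP^2$ that sign is the same for all $C$. They prove that the sum vanishes for $r\geq2$, and their Theorem 5.4.1, specialized to cubic surfaces, gives
\begin{equation}\label{eq:FK}
|N|=3\cdot4^{c-1}\big(c+\tfrac12\big)^{c-2}\quad(r=0),\qquad |N|=3\cdot4^{c}(c+1)^{c-2}\quad(r=1).
\end{equation}
Both values equal $3\cdot2^{c+2r}d^{c-2}$. It therefore suffices to prove $|W|=d|N|/3$.

\subsection{The curves}
The three real lines $\ell_1,\ell_2,\ell_3$ of $Y$ are coplanar. As the surface constraint take a generic non-real conic $Q$ in the pencil $|-K_Y-\ell_i|$. It is disjoint from $\tau(Q)$, and hence from $L$. It avoids the $d-1$ points, and it meets the curves above transversally at smooth points.

We claim that every cycle of degree $d$ meeting the constraints is an irreducible curve in $Y$. Let $m$ be the total degree of its components outside $Y$. Some hyperplane contains $Y$ and none of these components, so they meet $Y$ in at most $m$ points. The constraints and their conjugates give $d+1$ distinct points of $Y$, so $m<d$.

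The part inside $Y$ contains at most $d-m-1$ of the $d-1$ points, with equality only if it is reduced and irreducible. Equality must hold, and the outside part must meet $Y$ exactly in the remaining $m$ points. If $m>0$, the two parts are then disjoint, which contradicts connectedness. This proves the claim.

Along such a curve $C$, the normal bundle of $Y$ in $M$ is $\CO(d)^{n-2}$, and the normal bundle of $C$ in $Y$ is $\CO(d-2)$. Take an infinitesimal deformation satisfying the constraints. Its image in the first bundle vanishes at $d+1$ points, so it is zero. Its image in the second then vanishes at $d-1$ points, so it is zero too. Thus the pair $(J_0,\bx)$ is regular. Each real curve $C$ is counted $Q\cdot C$ times, once for each choice of the marked point on $Q$.

\subsection{The signs}
Deform the linearized operator to the direct sum of the operators on
$$T\CP^1\oplus\CO\oplus\CO(d-2)\oplus\CO(d)^{n-2}\cong u^*TM\oplus\CC ,$$
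and deform $TQ$ to the third summand through complex lines in $TY$ transverse to $TC$. By the argument just given, the linear problem stays invertible. It also stays invertible when the marked points move. By Remark \ref{rem:sym} and Lemma \ref{lem:conj}, we may assume that the $z_i$ are in order and that all $w_j$ lie in the upper half-plane. So all the marked curves give the same linear problem.

Their signs can differ only through the spin structure. The splitting above identifies $V$ along the real circle with a fixed bundle, and we normalize the third summand so that orientations match. Changing the homotopy class of a trivialization along the circle reverses the orientation of the index \cite{C,FOOO}. Hence two signs agree exactly when the spin trivializations agree under these identifications.

The last $n-2$ summands give a trivialized subbundle of $V$ over all of $\RR Y$. The first three come from the splitting of $T\RR Y$ into the tangent and normal lines of the immersed loop $\RR C$. So the comparison makes sense for any immersed loop in $\RR Y$. It is invariant under regular homotopy, and it is reversed by adding a small curl, which adds one full rotation to the frame.

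The parity of the number of double points has the same two properties. All our loops are homotopic in $\RP^2$, so any two become regularly homotopic after adding curls. Therefore each marked curve has sign $\kappa(-1)^{h(C)}$, where $\kappa=\pm1$ does not depend on $C$ or on $Q$.

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
A conic is homologous in $M$ to two disjoint surfaces, each in the class of a line. By the main theorem, the count for $Q$ is therefore $2W$. For $i=1,2,3$ we get
$$2W=\kappa\sum_C\big((-K_Y-\ell_i)\cdot C\big)(-1)^{h(C)} .$$
The three classes add up to $-2K_Y$, so $6W=2\kappa dN$. The theorem now follows from \eqref{eq:FK} and the vanishing of $N$ for $r\geq2$.
\end{proof}

\end{document}
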